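\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
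\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Ranks of Tilting Bundles on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King's conjecture, that a smooth projective toric variety has a tilting
bundle made of line bundles, is known to be false. We show that it cannot be
repaired by allowing summands of bounded, polynomial, or even subexponential
rank. We construct smooth projective toric varieties of Picard rank three on
which all but an arbitrarily small proportion of the summands of any tilting
bundle must have rank exponential in the dimension. On toric Fano stacks,
whose mirrors are described by skeleta of affine hypersurfaces, the same holds
for a proportion arbitrarily close to one quarter, and this constant is optimal
in Picard rank three.
\end{abstract}

\maketitle
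\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Beilinson's theorem \cite{Be} identifies the derived category of $\bP^n$ with
that of the finite-dimensional algebra
$\End(\cO\oplus\cdots\oplus\cO(n))$. King \cite{Ki} conjectured that some sum
of line bundles plays this role on every smooth projective toric variety.
Hille and Perling \cite{HP1} found a surface on which none does, and Efimov
\cite{Ef} found Fano examples. The obvious remedy is to use vector bundles,
and for surfaces it works \cite{HP2}. This paper is about how large those
vector bundles have to be in general.

\begin{definition}
Let $X$ be a smooth proper variety or Deligne--Mumford stack over $\bC$.
A vector bundle $\cE$ on $X$ is \emph{partial tilting} if
$\Ext^i(\cE,\cE)=0$ for all $i>0$. It is \emph{tilting} if it also generates
$D^b(X)$. Write $K^{<r}(\cE)\subseteq K_0(X)$ for the subgroup generated by the
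indecomposable summands of $\cE$ of rank less than $r$.
\end{definition}

The distinct indecomposable summands of a tilting bundle form a basis of
$K_0(X)$. For such a bundle, therefore, $\rk K^{<r}(\cE)/\rk K_0(X)$ is the
proportion of summands of rank less than $r$.

\begin{theorem}[{\bf Main Theorem}]\label{thm:main}
Let $\ell\geq1$ be an integer and let $N$ be a positive multiple of $4$. There
is a smooth projective toric variety $X_{\ell,N}$, of Picard rank three and
dimension $(2\ell+4)N-3$, on which every partial tilting bundle $\cE$ satisfies
\[
\rk K^{<2^{N/4}}(\cE)\;<\;\frac{528}{\ell}\,\rk K_0(X_{\ell,N}).
\]
\end{theorem}

Taking $\ell=528$ gives the following.

\begin{corollary}
There are smooth projective toric varieties of Picard rank three and
arbitrarily large dimension $n$ on which every tilting bundle has an
indecomposable summand of rank greater than $2^{n/4240}$. The same bound holds
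for some member of every full strong exceptional collection of vector bundles.
In particular, for every $r$, King's conjecture remains false when line bundles
are replaced by bundles of rank at most $r$.
\end{corollary}

We have not tried to optimize the constants. The theorem stops short of the
underlying question: we do not decide whether every smooth projective toric
variety has a tilting bundle when the ranks are unrestricted. It gives a lower
bound that any positive answer has to meet.

\subsection{Fano stacks and affine hypersurfaces}

Let $\triangle$ be a simplicial lattice polytope with the origin in its
interior. Its faces define a toric Fano stack $X_\triangle$. It is also the
Newton polytope of a generic hypersurface $Z$ in an algebraic torus, for which
Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ} built a combinatorial skeleton
$S$. The space $S$ is a Lagrangian skeleton of $Z$ \cite{GS,Zh}, and it is the
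boundary at infinity of the conic Lagrangian of \cite{FLTZ}. By \cite{Ku,GPS},
$D^b(X_\triangle)$ is the Fukaya category of the torus partially wrapped with
respect to $S$. A tilting bundle thus presents this Fukaya category by a quiver
with relations. In the usual mirror dictionary, the rank of a bundle is the
number of sheets of a Lagrangian multisection.

Although $S$ has a very short description, such a presentation can require
exponentially many sheets. We prove the following in Section \ref{sec:fano}.

\begin{theorem}\label{thm:fano}
For every $\epsilon>0$ there is an integer $\ell$ with the following property.
For each positive multiple $N$ of $4$, there is a toric Fano stack
$X_\triangle$ of Picard rank three and dimension $(3\ell+6)N-3$ on which every
partial tilting bundle $\cE$ satisfies
\[
\rk K^{<2^{N/4}}(\cE)\;<\;\Big(\frac34+\epsilon\Big)\rk K_0(X_\triangle).
\]
\end{theorem}

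Efimov \cite{Ef} proved that every toric Fano stack of Picard rank three has a
strong exceptional collection of line bundles of length at least
$\frac34\rk K_0$. So the constant $\frac34$ cannot be lowered. On the stacks of
Theorem \ref{thm:fano}, bundles of subexponential rank do asymptotically no
better than line bundles. The proofs below make no use of mirror symmetry.

\subsection{Symmetry and the proof}

Our varieties have only a few distinct classes of toric divisors, each repeated
at least $N$ times. Consequently they carry an action of a product of large
general linear groups. A summand of a partial tilting bundle is rigid, so after
a twist it is equivariant for this action. One might hope that a low rank then
forces it to be a line bundle, but this is false.

\begin{example}
On $\bP^{N-1}$ the bundle $\Lambda^iT$ is rigid and indecomposable, and for
fixed $i$ its rank is polynomial in $N$. It is nevertheless close to $\cO$ in
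two senses. By the Euler sequence, its class is a combination of
$\cO,\ldots,\cO(i)$. And once $d$ is far enough from the interval $[-N,0]$, the
cohomology of $\Lambda^iT(d)$ lies in the same degree as that of $\cO(d)$.
\end{example}

We prove that this behavior is general. An indecomposable rigid bundle $E$ of
rank less than $2^{N/4}$ has a \emph{center} $\chi(E)$ in the Picard group, and
its class is a combination of line bundles near the center
(Section \ref{sec:rigid}). If the difference of two centers lies deep in a
region where line bundles have higher cohomology, then the two bundles have a
higher extension (Section \ref{sec:forbidden}). In our examples this confines
the centers to a region that is too small to account for $K_0$.

\subsection{Related work}

Counterexamples to King's conjecture for line bundles appear in
\cite{HP1,Mi,Ef}. Kawamata \cite{Ka} constructed full exceptional collections
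on all smooth projective toric stacks, and Orlov's conjecture that there is
always a strong one is recorded in \cite{Ef}. A version of King's conjecture
holds in a larger category \cite{Cox}. For recent constructions of tilting
bundles of higher rank, and a conjecture covering toric threefolds, see
\cite{Bl}.

Our arguments owe several things to this literature. Forbidden cones come from
Borisov and Hua \cite{BHu}. Comparing the size of a collection with $\rk K_0$
on varieties of Picard rank three is the strategy of Micha{\l}ek and Efimov.
From Efimov we also take the device of adding divisors that close the gaps
between forbidden cones, and the hexagon that produces the constant $\frac34$.
The varieties $X_{\ell,N}$ belong to Batyrev's family with five primitive
collections \cite{Ba}. That rigid objects are equivariant is a standard
principle, for which see \cite{Po}. Equivariant bundles on $\bP^n$ of rank less
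than $n$ split \cite{Kl} (see also \cite{IS}). The new ingredient here is a
substitute for splitting that remains valid up to exponential rank.

\subsection{Notation and conventions}

We work over $\bC$. Throughout, $j\geq1$ is an integer and $N=4j$. We call a
vector bundle $E$ \emph{small} if it is indecomposable, $\Ext^1(E,E)=0$, and
$\rk E<2^j$. Every indecomposable summand of rank less than $2^{N/4}$ of a
partial tilting bundle is small.

\section{Toric stacks with large blocks}\label{sec:blocks}

\subsection{The construction}

Fix a lattice $L$ and a finite set $A$ of \emph{blocks}. For each $a\in A$, fix
a vector space $V_a=\bC^{p_a}$ with $p_a\geq N$ and a class $\beta_a\in L$. We
assume that the $\beta_a$ generate $L$ and lie in an open half-space. Put
$V=\bigoplus V_a$, and let $\Xi=\bigsqcup\Xi_a$ be its set of coordinates.
Define
\[
\pi:\bZ^A\to L,\qquad \pi(d)=\sum d_a\beta_a .
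\]
The torus $\bT=(\bC^*)^A$ scales the blocks. Dual to $\pi$ is an inclusion of
$G=\Hom(L,\bC^*)$ in $\bT$. We also write $T=(\bC^*)^\Xi$, so that
$\bT\subseteq T\subseteq\prod\GL(V_a)$.

Choose $\omega\in L_\bR$ in the cone spanned by the $\beta_a$, but not in any
cone spanned by fewer than $\rk L$ of them. Let $U\subseteq V$ be the set of
points $(v_a)$ such that $\omega$ lies in the cone spanned by
$\{\beta_a\mid v_a\neq0\}$. Then
\[
X=[U/G]
\]
is a smooth toric Deligne--Mumford stack with projective coarse space. The set
$U$ is stable under $\prod\GL(V_a)$, and it contains
$V^\circ=\prod(V_a\setminus0)$, whose complement has codimension at least $N$.
Hence $\Pic X=L$, and the sections of $\cO(\chi)$ are the polynomials of degree
$\chi$.

Consider the sets of $\rk L$ coordinates whose classes span a cone containing
$\omega$. The rank of $K_0(X)$ is the sum, over these sets, of the absolute
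value of the determinant of their classes (\cite{BHo}, in the Gale dual form of
\cite[\S\S2--3]{Ef}). If all of these determinants are $\pm1$, then $X$ is a
variety.

\subsection{Weights}

Call $\sigma\subseteq\Xi$ a \emph{face} if the $T$-orbit $O_\sigma$, on which
exactly the coordinates in $\sigma$ vanish, lies in $U$. Whether $\sigma$ is a
face depends only on which of the sets $\Xi_a$ it contains.

Let $F$ be a $T$-equivariant vector bundle on $U$. The stabilizer
$(\bC^*)^\sigma$ acts on the fibers over $O_\sigma$ with a multiset of
characters in $\bZ^\sigma\subseteq\bZ^\Xi$, the \emph{weights of $F$ at
$\sigma$}. If $\tau\subseteq\sigma$, the weights at $\tau$ are the restrictions
of the weights at $\sigma$. For $w\in\bZ^\Xi$ put
\[
|w|_a=\sum_{x\in\Xi_a}|w_x|,
\]
and let $\cO_w$ be the trivial line bundle on $U$ linearized by $w$.

\begin{lemma}\label{lem:expand}
Suppose that $|w|_a<b$ for all $a$ and all weights $w$ of $F$ at all faces.
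Then in $K_0^T(U)$ the class $[F]$ is an integer combination of classes
$[\cO_w]$ with $|w|_a<b$ for all $a$.
\end{lemma}

\begin{proof}
A class in the equivariant $K$-group of a smooth toric variety is determined by
its characters at the stabilizers of the orbits \cite[Theorem 6.2]{VV}.
Consider the Laurent polynomial
\[
c=\sum_{\tau}\ \sum_{w\text{ at }\tau}\ \prod_{x\in\tau}(\xi_x^{w_x}-1),
\]
where $\tau$ runs over the faces and weights are counted with multiplicity. The
exponents that occur in $c$ are restrictions of weights, so they satisfy the
required bound. Now fix a face $\sigma$ and set $\xi_x=1$ for $x\notin\sigma$.
The terms with $\tau\not\subseteq\sigma$ vanish, and the others add up to
\[
\sum_{w\text{ at }\sigma}\ \prod_{x\in\sigma}\big(1+(\xi_x^{w_x}-1)\big).
\]
This is the character of $F$ at $\sigma$. So $c$ represents $[F]$.
\end{proof}

\subsection{Euler characteristics}

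The groups $H^i(U,F)$ are graded by $\bZ^\Xi$, and hence by $\bZ^A$. We give the
coordinate functions degree $+1$. Then
\begin{equation}\label{eq:graded}
H^i(X,F\otimes\cO(\chi))=\bigoplus_{\pi(d)=\chi}H^i(U,F)_d .
\end{equation}
For $d\in\bZ^A$ put $\eu_d(U,F)=\sum(-1)^i\dim H^i(U,F)_d$, and define
$\eu_d(V^\circ,F)$ in the same way. Both are finite and depend only on the
class of $F$ in $K_0^T(U)$.

For $m\in\bZ^\Xi$ let $I(m)=\{x\mid m_x<0\}$. The group $H^i(U,\cO)_m$ is the
reduced cohomology, in degree $i-1$, of the simplicial complex of faces
contained in $I(m)$; see \cite{BHu}. So the Euler characteristic in degree $m$
is $\varepsilon(I(m))$, where
\[
\varepsilon(I)=\sum_{\sigma\subseteq I,\ \sigma\text{ a face}}(-1)^{|\sigma|}.
\]
For $B\subseteq A$ we abbreviate $\varepsilon(\bigcup_{a\in B}\Xi_a)$ to
$\varepsilon(B)$.

\begin{lemma}\label{lem:euler}
For each $B\subseteq A$ there is a sign, depending only on $B$, such that
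\[
\eu_d(U,\cO)=\pm\,\varepsilon(B)\,\eu_d(V^\circ,\cO)
\]
whenever $\{a\mid d_a<0\}=B$.
\end{lemma}

\begin{proof}
Suppose that $I$ meets some $\Xi_a$ in a nonempty proper subset, and pick $x$ in
that subset. Adding or removing $x$ is a sign-reversing involution on the faces
contained in $I$, so $\varepsilon(I)=0$. Therefore the only $m$ that contribute
to $\eu_d(U,\cO)$ are those for which $I(m)$ is a union of blocks, and the signs
of the $d_a$ force these blocks to be the ones in $B$. Each such $m$ contributes
$\varepsilon(B)$.

The same argument applies to $V^\circ$, whose faces are the sets containing no
$\Xi_a$. There the same $m$ occur, and each contributes
$\prod_{a\in B}(-1)^{p_a-1}$.
\end{proof}

\section{Rigid bundles of small rank}\label{sec:rigid}

\subsection{Equivariance}

We regard bundles on $X$ as $G$-equivariant bundles on $U$. Put
\[
H=\prod\SL(V_a),\qquad \Gamma=H\times\bT .
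\]

\begin{lemma}\label{lem:equivariant}
If $E$ is indecomposable and $\Ext^1(E,E)=0$, then the action of $G$ on $E$
extends to an action of $\Gamma$.
\end{lemma}

\begin{proof}
Since $\pi$ is surjective, we may write $\bT=G\times\bT'$ for a torus $\bT'$. It
suffices to linearize the action of $\Gamma'=H\times\bT'$ on $X$.

By cohomology and base change, the vanishing of $\Ext^1(E,E)$ implies that the
identity of $E$ extends to a family of maps $E\to\gamma^*E$ for $\gamma$ near
$1\in\Gamma'$. As $X$ is proper, these are isomorphisms near $1$. As $\Gamma'$
is connected, $\gamma^*E\cong E$ for all $\gamma$. The spaces
$\Hom(E,\gamma^*E)$ therefore form a vector bundle on $\Gamma'$. The
isomorphisms in it form an algebraic group that acts on $E$, and this group is
an extension of $\Gamma'$ by $\Aut E$.

The algebra $\End E$ is local, so $\Aut E$ is the product of $\bC^*$ and a
unipotent group. A Levi subgroup of our extension is therefore a central
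extension of $H\times\bT'$ by $\bC^*$. This splits, because $H$ is semisimple
and simply connected and $\bT'$ is a torus.
\end{proof}

\subsection{Representations of small dimension}

\begin{lemma}\label{lem:rep}
Let $m\geq4j-1$. Let $W$ be a representation of $\gl_m$ with $\dim W<2^j$, on
which the diagonal matrix units act semisimply with rational eigenvalues. For
each weight $w\in\bQ^m$ of $W$ there is a unique $\kappa(w)\in\bQ$ with
\[
\sum_i|w_i-\kappa(w)|\leq 2j-2
\]
and with all $w_i-\kappa(w)$ integral. If two weights $w,w'$ differ in at most
two coordinates, then $\kappa(w)=\kappa(w')$.
\end{lemma}

\begin{proof}
By the representation theory of $\mathfrak{sl}_2$, the differences $w_i-w_k$ are
integers, and if $w_i>w_k$ then $w-e_i+e_k$ is again a weight. Let $\kappa$ be a
median of the coordinates of $w$, chosen to be one of them. Then the set
$M=\{k\mid w_k\leq\kappa\}$ has at least $\lceil m/2\rceil\geq2j$ elements.

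Suppose that $\sum_i\max(w_i-\kappa,0)\geq j$. Choose integers $r_i$ with
$0\leq r_i\leq\max(w_i-\kappa,0)$ and $\sum r_i=j$. For each $J\subseteq M$ with
$j$ elements, the vector
\[
w-r+\sum_{k\in J}e_k
\]
is a weight. Indeed, we reach it in $j$ steps, each of which moves one unit from
a coordinate greater than $\kappa$ to a coordinate in $J$ that has not yet been
used. These weights are distinct, so $\dim W\geq\binom{2j}{j}\geq2^j$, a
contradiction. Hence $\sum\max(w_i-\kappa,0)\leq j-1$. Applying this to the dual
representation gives $\sum\max(\kappa-w_i,0)\leq j-1$, and the bound follows.

For any $\kappa(w)$ as in the statement, all but at most $2j-2$ coordinates of
$w$ equal $\kappa(w)$. Since $m>2(2j-2)+2$, there is an index $i$ with
$\kappa(w)=w_i=w_i'=\kappa(w')$. This proves the last assertion, and taking
$w'=w$ proves uniqueness.
\end{proof}

\subsection{The center of a small bundle}

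\begin{proposition}\label{prop:center}
Let $E$ be a small bundle on $X$. Then $E\cong E_0\otimes\cO(\chi)$, where
$\chi\in L$ and $E_0$ is a $\prod\GL(V_a)$-equivariant bundle on $U$ whose
weights satisfy the following bounds for all $a$:
\begin{enumerate}
\item $|w|_a\leq2j-2$ at every face that contains no whole block;
\item $|w|_a<N$ at every face.
\end{enumerate}
\end{proposition}

\begin{proof}
Linearize $E$ by Lemma \ref{lem:equivariant}. Let $o\in V^\circ$ be the point
whose component in each $V_a$ is the first basis vector. Then
$V^\circ=\Gamma/\Gamma_o$. The stabilizer $\Gamma_o$ is isomorphic to a
parabolic subgroup of $H$, so it is connected. The Lie algebra of $\Gamma$ is
$\bigoplus\gl(V_a)$. That of $\Gamma_o$ is spanned by the matrix units
$\mathsf e_{xx'}$ with $x,x'$ in a common block and $x'$ not its first
coordinate. In particular it contains $\bigoplus\gl_{p_a-1}$.

If $x\in\Xi_a$ is not the first coordinate, then $p_a\mathsf e_{xx}$ is the
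derivative of a cocharacter of $\Gamma_o$. So the $\mathsf e_{xx}$ act
semisimply on the fiber $E_o$, with eigenvalues in $\frac1{p_a}\bZ$. Applying
Lemma \ref{lem:rep} to each $\gl_{p_a-1}$, we attach to every joint weight $w$
of $E_o$ a vector
\[
\kappa(w)=(\kappa_a(w))\in\prod_a\tfrac1{p_a}\bZ .
\]
A matrix unit changes a weight in at most two coordinates, so it preserves
$\kappa$. Grouping the weight spaces by the value of $\kappa$ therefore
decomposes $E_o$ as a representation of $\Gamma_o$. This decomposes
$E|_{V^\circ}$ equivariantly. The projectors extend to $U$, because
$U\setminus V^\circ$ has codimension at least two. Since $E$ is indecomposable,
$\kappa$ takes a single value.

Twisting by a character $d$ of $\bT$ shifts the eigenvalues in block $a$ by
$d_a/p_a$. So a suitable twist $E_0$ has $\kappa=0$. As a bundle on $X$, it
differs from $E$ by a line bundle. The weights of $(E_0)_o$ are integral and
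satisfy $|w|_a\leq2j-2$.

The kernel of $\Gamma\to\prod\GL(V_a)$ is generated by the elements
$\exp(2\pi i\,\mathsf e_{xx})$, with one non-initial $x$ from each block. These
are central and act trivially on $(E_0)_o$, so they act trivially on $E_0$. Thus
$E_0$ is $\prod\GL(V_a)$-equivariant.

After permuting coordinates within blocks, a face containing no whole block lies
in the set of coordinates that vanish at $o$. This proves (1). For (2), write
$\sigma\cap\Xi_a$ as a union of two proper subsets of $\Xi_a$. Both are faces to
which (1) applies, so $|w|_a\leq4j-4<N$.
\end{proof}

\begin{definition}
For each small bundle $E$ we fix an isomorphism as in Proposition
\ref{prop:center}, and call $\chi(E)=\chi$ the \emph{center} of $E$.
\end{definition}

\begin{corollary}\label{cor:span}
In $K_0(X)$, the class of a small bundle $E$ is an integer combination of the
line bundles $\cO(\chi(E)+\pi(d))$ with $|d_a|<N$ for all $a$.
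\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:expand} to $E_0$ and restrict from $T$ to $G$.
\end{proof}

\section{Forbidden classes}\label{sec:forbidden}

\begin{definition}
Let $B\subseteq A$. A vector $d\in\bZ^A$ is \emph{$B$-deep} if
\[
d_a\leq-p_a-2N\quad\text{for }a\in B,\qquad
d_a\geq2N\quad\text{for }a\notin B .
\]
A class in $L$ is \emph{forbidden} if it equals $\pi(d)$, where $d$ is $B$-deep
for some nonempty $B$ with $\varepsilon(B)\neq0$.
\end{definition}

We will use the following case of Bott's theorem \cite{Bo}. Let $Q$ be the
tautological quotient bundle on $\bP^{p-1}$, so that the tangent bundle is
$Q(1)$. Let $\alpha_1\geq\cdots\geq\alpha_{p-1}$ be integers, and let
$\bS^\alpha$ be the corresponding Schur functor. If $k+\alpha_{p-1}\geq0$, then
$(\bS^\alpha Q)(k)$ has nonzero cohomology in degree $0$ and in no other degree.
If $k+\alpha_1\leq-p$, it has nonzero cohomology in degree $p-1$ and in no other
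degree.

\begin{proposition}\label{prop:forbidden}
Let $E$ and $E'$ be small bundles. If $\chi(E)-\chi(E')$ is forbidden, then
$\Ext^i(E',E)\neq0$ for some $i>0$.
\end{proposition}

\begin{proof}
Write $\chi(E)-\chi(E')=\pi(d)$, with $d$ and $B$ as in the definition, and put
$F=(E_0')^\vee\otimes E_0$. By \eqref{eq:graded}, it suffices to show that
$H^i(U,F)_d\neq0$ for some $i>0$.

We first compute on $V^\circ$. There $F$ is pulled back from a homogeneous
bundle $\overline F$ on $Y=\prod\bP(V_a)$, and
\[
H^i(V^\circ,F)_d=H^i(Y,\overline F(d)).
\]
A composition series of the fiber $F_o$ gives a filtration of $\overline F$
whose quotients are exterior products of bundles
\[
\bS^{\alpha}(Q(1))=(\bS^\alpha Q)\Big(\sum\alpha_i\Big)
\]
on the factors. Here $\alpha$ is the part, in the relevant block, of a weight of
$F_o$. By Proposition \ref{prop:center}(1) we have $\sum|\alpha_i|<N$. Since $d$
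is $B$-deep, Bott's theorem applies on every factor. Thus each quotient, twisted
by $\cO(d)$, has nonzero cohomology in exactly one degree, namely
$\sum_{a\in B}(p_a-1)>0$. It follows that
\[
\eu_d(V^\circ,F)\neq0\qquad\text{and}\qquad H^0(V^\circ,F)_d=0 .
\]

We now pass to $U$. By Proposition \ref{prop:center}(2) and Lemma
\ref{lem:expand}, $[F]$ is a combination of classes $[\cO_w]$ with $|w|_a<2N$.
The degree $d$ part of the cohomology of such an $\cO_w$ is the degree $d'$ part
of the cohomology of $\cO$, where $|d'_a-d_a|<2N$. Every such $d'$ is negative
exactly on $B$. Lemma \ref{lem:euler} then gives
\[
\eu_d(U,F)=\pm\,\varepsilon(B)\,\eu_d(V^\circ,F)\neq0 .
\]
Since $H^0(U,F)_d\subseteq H^0(V^\circ,F)_d=0$, some higher cohomology group is
nonzero.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The varieties}

Put $P=\ell N$ and $C=2\ell+18$. Take $L=\bZ^3$ and the following six blocks.
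\[
\begin{array}{c|cccccc}
a & v & y & z & z' & t & u\\ \hline
\beta_a & (0,0,1) & (1,-1,0) & (1,0,0) & (1,0,-C) & (0,1,0) & (-1,1,1)\\
p_a & P & N & N & N & N & P
\end{array}
\]
The functional $\chi_1+\chi_2+\eta(\chi_3+\chi_1/2)$ is positive on all six
classes when $\eta>0$ is small. Let $\omega=(1,1,h)$ with $h\gg0$, and let
$X=X_{\ell,N}$ be the resulting quotient. It has dimension $(2\ell+4)N-3$.

We treat $z$ and $z'$ together as a single \emph{group} of blocks, called $z$;
each other block is a group by itself. Suppose that a set of classes spans a
cone containing $\omega$. Looking at the first two coordinates, we see that the
set meets both groups in one of the pairs $yt$, $zt$, $zu$. Since $h\gg0$, it
must also contain either $\beta_v$, or both $\beta_y$ and $\beta_u$, whose sum
is $\beta_v$. These conditions are also sufficient. So the minimal such sets are
\[
vyt,\quad vzt,\quad vzu,\quad yzu,\quad ytu .
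\]
All the corresponding determinants are $\pm1$, for either class in the group
$z$. Hence $X$ is a smooth projective toric variety, and
\begin{equation}\label{eq:rank}
\rk K_0(X)=(\ell+2\ell+2\ell^2+2\ell+\ell)N^3=(2\ell^2+6\ell)N^3 .
\end{equation}

Arrange the groups on a pentagon in the order $v,y,z,t,u$. The five triples
above are the complements of the non-adjacent pairs. So a set of coordinates is
a face if and only if it does not contain two adjacent groups. In a group with
$k$ coordinates, the whole group has sign $(-1)^k$, and the signs of its proper
subsets add up to $-(-1)^k$. Thus if $B$ is a union of groups, then
\[
\varepsilon(B)=\pm\sum_J(-1)^{|J|},
\]
where $J$ runs over the sets of pairwise non-adjacent groups in $B$. The sum is
$1-2$ for two consecutive groups, $1-3+1$ for three consecutive groups, and
$1-5+5$ for all five. In each of these cases $\varepsilon(B)\neq0$.

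\subsection{The forbidden region}

For $\chi\in L$ put $s(\chi)=\chi_1+\chi_2$. The equation $\chi=\pi(d)$ reads
\begin{equation}\label{eq:system}
s(\chi)=d_z+d_{z'}+d_t,\qquad
\chi_2=d_t+d_u-d_y,\qquad
\chi_3=d_v+d_u-Cd_{z'} .
\end{equation}
In the definition of a deep vector, the negative threshold is $-3N$ for the
blocks $y,z,z',t$ and $-P-2N$ for $u,v$. The purpose of the block $z'$ is to
make the next lemma independent of $\chi_3$.

\begin{lemma}\label{lem:region}
The class $\chi$ is forbidden in each of the following cases:
\begin{enumerate}
\item $s(\chi)\leq-10N$;
\item $|s(\chi)|<10N$ and $\chi_2\geq27N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we will take $d_{z'}$ to be $-3N$ or $-4N$. The two choices give
values of
\[
f=d_v+d_u=\chi_3+Cd_{z'}
\]
that differ by $CN=2P+18N$. So one of them avoids any given open interval of
length at most $2P+18N$.

(1) Put $d_t=-3N$. For either choice of $d_{z'}$, the first equation of
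\eqref{eq:system} gives $d_z\leq-3N$. The second equation fixes $r=d_u-d_y$. It
remains to choose $d_u$, which determines $d_y=d_u-r$ and $d_v=f-d_u$. Each row
of the following table gives a $B$-deep solution under the stated condition.
\[
\begin{array}{c|c|c}
B & d_u & \text{condition}\\ \hline
zt & 2N+\max(r,0) & f\geq4N+\max(r,0)\\
yzt & 2N & r\geq5N,\ \ f\geq4N\\
ztu & r+2N & r\leq-P-4N,\ \ f\geq r+4N\\
vyztu & \min(-P-2N,\,r-3N) & f\leq\min(-2P-4N,\,r-P-5N)
\end{array}
\]
If $r\geq-P-4N$, some row applies unless $-2P-9N<f<9N$. If $r<-P-4N$, some row
applies unless $r-P-5N<f<r+4N$. In either case, one of the two values of $f$
works.

(2) Put $d_z=-12N-d_{z'}$, which is at most $-3N$, and put $d_u=2N$. Then
$d_t=s(\chi)+12N$ lies between $2N$ and $22N$, and
\[
d_y=d_t+d_u-\chi_2<-3N .
\]
For one of the two values of $f$, the number $d_v=f-2N$ lies outside the
interval $(-P-2N,2N)$. Then $d$ is deep for $B=yz$ or for $B=vyz$.
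\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ and $E'$ be small summands of a partial tilting bundle $\cE$, and put
$\chi=\chi(E)-\chi(E')$. By Proposition \ref{prop:forbidden}, neither $\chi$ nor
$-\chi$ is forbidden. Lemma \ref{lem:region} gives
\[
|s(\chi)|<10N,\qquad|\chi_2|<27N .
\]
By Corollary \ref{cor:span}, the group $K^{<2^{N/4}}(\cE)$ lies in the span of
the line bundles obtained from these centers by adding $\pi(d)$ with all
$|d_a|<N$. By \eqref{eq:system}, adding $\pi(d)$ changes each of $s$ and
$\chi_2$ by less than $3N$. So on these line bundles the pair $(s,\chi_2)$ takes
at most $16N\cdot33N=528N^2$ values.

Line bundles with the same value of $(s,\chi_2)$ differ by a power of
$\cO(\beta_v)$. In $K_0(X)$ we have $(1-[\cO(\beta_v)])^{\dim X+1}=0$. So the
line bundles with a given value span a group of rank at most
$\dim X+1<(2\ell+4)N$. Comparing with \eqref{eq:rank}, we obtain
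\[
\frac{\rk K^{<2^{N/4}}(\cE)}{\rk K_0(X)}
<\frac{528\,(2\ell+4)}{2\ell^2+6\ell}<\frac{528}{\ell}.\qedhere
\]
\end{proof}

\section{Toric Fano stacks}\label{sec:fano}

\subsection{The polytopes}

Fix $0<\delta<1$, and then integers
\[
q\geq8(1+1/\delta),\qquad h\geq24/\delta+12+q .
\]
In this section, the constants implied by $O(\cdot)$ depend only on $\delta$,
$q$ and $h$. We put $P=\ell N$, where $\ell$ will be large compared to these
constants.

Let $e_1,e_2,e_3$ be the standard basis of $L=\bZ^3$, indexed by $\bZ/3$, and
put $\one=e_1+e_2+e_3$. We take nine blocks in three groups. The $i$th group has
classes
\[
e_i,\qquad f_i=e_i+h\one,\qquad g_i=e_i+q(e_i+e_{i+1}),
\]
and its blocks have dimensions $P$, $N$ and $N$ respectively. Let $\omega=\one$.
The quotient $X$ has dimension $(3\ell+6)N-3$.

Draw the plane $L_\bR/\bR\one$ with $e_1,e_2,e_3$ at angles
$0^\circ,120^\circ,240^\circ$. The images of the $i$th group lie in the
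half-open sector of angle $60^\circ$ that starts at $e_i$. Two such sectors lie
in a common half-open half-plane, while a triangle with one vertex in each
sector has the origin in its interior. So a set of classes spans a cone
containing $\omega$ if and only if it meets all three groups. In particular
$\omega$ is generic, and a set of coordinates is a face if and only if it
contains no whole group. Hence $\varepsilon(B)=\pm1$ whenever $B$ is a union of
groups, and
\begin{equation}\label{eq:rankfano}
\rk K_0(X)\geq P^3 .
\end{equation}

By cyclic symmetry, the anticanonical class $\sum p_a\beta_a$ is a positive
multiple of $\omega$, so $X$ is Fano. Equivalently, $X=X_\triangle$, where
$\triangle$ is the simplicial polytope spanned by the generators of its rays.

\subsection{The forbidden region}

Write $\|\chi\|=\max\chi_i-\min\chi_i$.

\begin{lemma}\label{lem:regionfano}
Put $c=3(3h+2q+2)+2$. If $\ell$ is large enough, independently of $N$, then the
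following hold.
\begin{enumerate}
\item If $\chi_i\leq-P-cN$ for all $i$, then $\chi$ is forbidden.
\item If $\|\chi\|\geq(1+\delta)P$, then $\chi$ or $-\chi$ is forbidden.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sum(f_i+g_i)=(3h+2q+2)\one$. Give each $f_i$ and each $g_i$ the
coefficient $-3N$. The equation $\pi(d)=\chi$ then gives each $e_i$ a
coefficient at most $-P-2N$, so $d$ is $A$-deep.

(2) Write $\|\chi\|=(1+\eta)P$ with $\eta\geq\delta$. Using the cyclic symmetry
and a change of sign, we may assume that $\chi_1$ is the smallest coordinate and
$\chi_2$ the largest. We may also assume that (1) applies to neither $\chi$ nor
$-\chi$. If $\ell\geq c$, this gives $|\chi_i|\leq(3+\eta)P$ for all $i$. Put
\[
\nu=\frac{\eta P}8,\qquad \theta=-\chi_2+\frac{\eta P}2-q\nu .
\]
Then $|\theta|\leq\eta P(3/\delta+3/2+q/8)\leq h\eta P/8$. So we can write
$\theta=(\mu-\lambda)h$ with $0\leq\lambda,\mu\leq\eta P/8$. The real vector
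\[
x=\chi-\lambda f_2+\mu f_1+\nu g_1
\]
has coordinates
\begin{align*}
x_1&=\chi_1-\chi_2+\tfrac12\eta P+\mu+\nu\ \leq\ -P-\tfrac14\eta P,\\
x_2&=\tfrac12\eta P-\lambda\ \geq\ \tfrac38\eta P,\\
x_3&=\chi_3-\chi_2+\tfrac12\eta P-q\nu\ \leq\ -P-\tfrac12\eta P .
\end{align*}
The last inequality uses $q\nu\geq\eta P+P$.

Now give the blocks $f_2,g_2,f_1,g_1,f_3,g_3$ the coefficients
\[
2N+\lfloor\lambda\rfloor,\quad 2N,\quad -3N-\lfloor\mu\rfloor,\quad
-3N-\lfloor\nu\rfloor,\quad -3N,\quad -3N .
\]
The equation $\pi(d)=\chi$ gives $e_i$ the integer coefficient $x_i+O(N)$. Since
$\eta P\geq\delta\ell N$, for large $\ell$ the vector $d$ is deep for the union
of the first and third groups.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Let $\Omega\subseteq L$ be the set of classes $\chi(E)+\pi(d)$, where $E$ is a
small summand of $\cE$ and $|d_a|<N$ for all $a$. Every element of $\Omega$ is
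within $O(N)$ of a center. By Corollary \ref{cor:span},
\[
\rk K^{<2^{N/4}}(\cE)\leq\#\Omega .
\]
By Proposition \ref{prop:forbidden}, no difference of two centers is forbidden.

By Lemma \ref{lem:regionfano}(2), each function $\chi_i-\chi_k$ varies on
$\Omega$ by at most $D=(1+\delta)P+O(N)$. Use the coordinates
$(\chi_1-\chi_3,\chi_2-\chi_3)$ on $L/\bZ\one\cong\bZ^2$. The image of $\Omega$
lies in a square of side $D$, and also in a diagonal strip on which the
difference of the two coordinates varies by $D$. The intersection has the
largest area when the strip is centered, and it is then a hexagon of area
$\frac34D^2$. So the image of $\Omega$ has at most $\frac34D^2+O(D)$ points.

If two elements of $\Omega$ differ by $k\one$, then two centers differ by
$k\one+O(N)$. Lemma \ref{lem:regionfano}(1) gives $|k|\leq P+O(N)$. So each
fiber of $\Omega\to L/\bZ\one$ has at most $P+O(N)$ points. Altogether,
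\[
\#\Omega\leq\Big(\frac34(1+\delta)^2+O(1/\ell)\Big)P^3 .
\]
By \eqref{eq:rankfano}, the theorem follows on choosing first $\delta$ small and
then $\ell$ large.
\end{proof}

\begin{thebibliography}{RSTZ}

\bibitem[Ba]{Ba} V. Batyrev, ``On the classification of smooth projective toric
varieties,'' Tohoku Math. J. {\bf 43} (1991) 569--585.

\bibitem[Be]{Be} A. Beilinson, ``Coherent sheaves on $\bP^n$ and problems of
linear algebra,'' Funct. Anal. Appl. {\bf 12} (1978) 214--216.

\bibitem[BHo]{BHo} L. Borisov and R. P. Horja, ``On the $K$-theory of smooth
toric DM stacks,'' Contemp. Math. {\bf 401} (2006) 21--42.

\bibitem[BHu]{BHu} L. Borisov and Z. Hua, ``On the conjecture of King for smooth
toric Deligne--Mumford stacks,'' Adv. Math. {\bf 221} (2009) 277--301.

\bibitem[Bl]{Bl} ``Tilting bundles on blowups along smooth centers,''
{\tt arXiv:2612.43269}.

\bibitem[Bo]{Bo} R. Bott, ``Homogeneous vector bundles,'' Ann. of Math.
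{\bf 66} (1957) 203--248.

\bibitem[B+]{Cox} M. Ballard, C. Berkesch, M. Brown, L. Cranton Heller,
D. Erman, D. Favero, S. Ganatra, A. Hanlon and J. Huang, ``King's conjecture and
the Cox category,'' {\tt arXiv:2501.00130}.

\bibitem[Ef]{Ef} A. Efimov, ``Maximal lengths of exceptional collections of line
bundles,'' J. Lond. Math. Soc. {\bf 90} (2014) 350--372.

\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, ``The
coherent-constructible correspondence for toric Deligne--Mumford stacks,''
{\tt arXiv:0911.4711}.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, ``Microlocal Morse
theory of wrapped Fukaya categories,'' Ann. of Math. {\bf 199} (2024) 943--1042.

\bibitem[GS]{GS} B. Gammage and V. Shende, ``Mirror symmetry for very affine
hypersurfaces,'' Acta Math. {\bf 229} (2022) 287--346.

\bibitem[HP1]{HP1} L. Hille and M. Perling, ``A counterexample to King's
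conjecture,'' Compos. Math. {\bf 142} (2006) 1507--1521.

\bibitem[HP2]{HP2} L. Hille and M. Perling, ``Tilting bundles on rational
surfaces and quasi-hereditary algebras,'' Ann. Inst. Fourier {\bf 64} (2014)
625--644.

\bibitem[IS]{IS} N. Ilten and H. S\"u\ss, ``Equivariant vector bundles on
$T$-varieties,'' {\tt arXiv:1305.0024}.

\bibitem[Ka]{Ka} Y. Kawamata, ``Derived categories of toric varieties,''
Michigan Math. J. {\bf 54} (2006) 517--535.

\bibitem[Ki]{Ki} A. King, ``Tilting bundles on some rational surfaces,''
preprint, 1997.

\bibitem[Kl]{Kl} A. Klyachko, ``Equivariant bundles on toral varieties,''
Math. USSR Izv. {\bf 35} (1990) 337--375.

\bibitem[Ku]{Ku} T. Kuwagaki, ``The nonequivariant coherent-constructible
correspondence for toric stacks,'' Duke Math. J. {\bf 169} (2020) 2125--2197.

\bibitem[Mi]{Mi} M. Micha{\l}ek, ``Family of counterexamples to King's
conjecture,'' {\tt arXiv:1009.0821}.

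\bibitem[Po]{Po} A. Polishchuk, ``$K$-theoretic exceptional collections at roots
of unity,'' J. K-Theory {\bf 7} (2011) 169--201.

\bibitem[RSTZ]{RSTZ} H. Ruddat, N. Sibilla, D. Treumann and E. Zaslow,
``Skeleta of affine hypersurfaces,'' Geom. Topol. {\bf 18} (2014) 1343--1395.

\bibitem[VV]{VV} G. Vezzosi and A. Vistoli, ``Higher algebraic $K$-theory for
actions of diagonalizable groups,'' Invent. Math. {\bf 153} (2003) 1--44.

\bibitem[Zh]{Zh} P. Zhou, ``Lagrangian skeleta of hypersurfaces in
$(\bC^*)^n$,'' Selecta Math. {\bf 26} (2020), no. 26.

\end{thebibliography}
\end{document}
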